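\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\var}{\operatorname{var}}
\newcommand{\one}{\mathbf 1}

\title{On the regularity problem for functions of finite Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y$ be a function of a stationary Markov chain with finitely many states. The process $Y$ is called \emph{regular}, and its law a \emph{$g$-measure}, if the conditional distribution of the next symbol depends continuously on the past. Sufficient conditions for regularity go back to 1955, and it has been an open problem to find a checkable condition which is also necessary.

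We answer this problem in the negative by determining the exact complexity of regularity. For rational transition probabilities the property is $\Pi^0_3$-complete. This holds for one fixed transition graph and one fixed function with two values, and also for two-block factors of independent uniform random variables. For real transition probabilities, the regular members of a polynomial one-parameter family can form a complete $F_{\sigma\delta}$ set. In both settings, therefore, no criterion is logically simpler than the definition. We also construct a regular process with rational parameters and no computable modulus of continuity, and a family whose members are regular exactly when the parameter is transcendental.
\end{abstract}

\noindent\emph{Mathematics Subject Classification.} Primary 60J10; Secondary 37D35, 03D35, 03E15.

\section{Introduction}

\subsection{Functions of Markov chains.}
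Let $S$ and $A$ be finite sets, let $P$ be an irreducible, aperiodic stochastic matrix on $S$, and let $(X_t)_{t\in\mathbb Z}$ be the stationary Markov chain with transition matrix $P$. Given $\varphi:S\to A$, put $Y_t=\varphi(X_t)$.

The process $Y$ is seldom a Markov chain of any order. The question studied in this paper is when its memory nevertheless fades, in the sense that a long enough part of the past determines the prediction of the next symbol up to a uniformly small error.

\subsection{Regular processes.}
For a word $w=a_1\cdots a_n$ over $A$ we write
\[
\nu(w)=\Pr[Y_1=a_1,\dots,Y_n=a_n],\qquad \nu(a\mid w)=\nu(wa)/\nu(w).
\]
The $n$-th \textbf{variation} of $Y$ is
\begin{equation}\label{eq:var}
\var_n(Y)=\sup\,|\nu(a\mid uw)-\nu(a\mid vw)|,
\end{equation}
where the supremum is over $a\in A$, words $w$ of length $n$, and words $u,v$ with $\nu(uw)>0$ and $\nu(vw)>0$. The sequence $\var_n(Y)$ is nonincreasing. We call $Y$ \textbf{regular} if $\var_n(Y)\to0$.

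If $Y$ is regular, then $\nu(a\mid y_{-n}\cdots y_{-1})$ converges uniformly on the support of the law of the past. Hence $\Pr[Y_0=a\mid Y_{-1},Y_{-2},\dots]$ has a continuous version. Conversely, a continuous version is uniformly continuous and the numbers $\nu(a\mid uw)$ are averages of it, so its existence implies regularity. A law with this property is known as a \emph{$g$-measure} \cite{Kea72}, or as a continuous chain of infinite order.

We call $Y$ \textbf{non-null} if there is a $\delta>0$ such that every word has positive probability and $\nu(a\mid w)\ge\delta$ for all $a$ and $w$.

\begin{example}
If all entries of $P$ are positive, then $\var_n(Y)$ decreases exponentially, whatever $\varphi$ is \cite{Har55}.
\end{example}

\begin{example}\label{ex:signs}
Let $\xi_t$ be independent signs with $\Pr[\xi_t=1]=p\in(0,1)$, and let $Y_t=\xi_{t-1}\xi_t$. This is a function of the Markov chain $(\xi_{t-1},\xi_t)$. If $p\ne1/2$, a long run of ones in $Y$ suggests that the current sign is the more probable one. The opposite is suggested if the run is preceded by $-1$ and a much longer run of ones. So $Y$ is regular only for $p=1/2$. This example is classical; see \cite{LMV98}.
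\end{example}

\subsection{Previous work.}
The study of these conditional probabilities was begun by Harris \cite{Har55} and Blackwell \cite{Bla57}. For matrices with zeros, Chazottes and Ugalde \cite{CU03} gave conditions on the transition graph and on $\varphi$ which imply exponential decay of the variations. Yoo \cite{Yoo10} obtained this conclusion for all fibre-mixing factor maps. Berghout and Verbitskiy \cite{BV21} proved regularity under the weaker assumption that the Markov measure has a continuous disintegration over the fibres.

All these conditions are sufficient ones. For the problem of finding a necessary and sufficient condition we refer to \cite{Ver11} and \cite{BV21}. The corresponding problem for the Markov property of $Y$ has a satisfactory solution, since that property can be tested by linear algebra; see \cite{GL05} and \cite{BP11}.

The closest negative results concern other properties. Blondel and Tsitsiklis \cite{BT00} proved that boundedness of the products of two rational matrices is undecidable. Chistikov, Kiefer, Murawski and Purser \cite{CKMP20} proved the same for boundedness of the likelihood ratio of two labelled Markov chains. From \cite{BT00} we take the device of restarting an automaton by a matrix of rank one, and from Turakainen \cite{Tur69} the embedding of arbitrary matrices in stochastic ones. That products of matrices can be unbounded and yet grow sublinearly was shown by Protasov and Jungers \cite{PJ15}.

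\subsection{The main theorems.}
Written out, regularity says that
\begin{equation}\label{eq:three}
\forall k\ \ \exists n\ \ \forall a,u,v,w\ \ (|w|=n):\qquad |\nu(a\mid uw)-\nu(a\mid vw)|\le 1/k,
\end{equation}
words of probability zero being left out. If $P$ is rational, the inequality is decidable. Regularity therefore belongs to the class $\Pi^0_3$ of the arithmetical hierarchy, whose definition we recall in section 2. Our first theorem says that none of the three quantifier blocks can be removed.

\begin{theorem}\label{thm:main}
\textup{(a)} There are a finite, strongly connected, aperiodic graph on a set $S$ and a function $\varphi:S\to\{0,1\}$ for which the following problem is $\Pi^0_3$-complete: given a rational stochastic matrix $P$ with this transition graph, decide whether $Y$ is regular.

\textup{(b)} There is a finite set $A$ for which the following problem is $\Pi^0_3$-complete: given $k$ and a table $\psi:\{1,\dots,k\}^2\to A$, decide whether $Y_t=\psi(\xi_{t-1},\xi_t)$ is regular, where the $\xi_t$ are independent and uniform on $\{1,\dots,k\}$.
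\end{theorem}

The second theorem is the analogue for real transition probabilities. It does not involve computability.

\begin{theorem}\label{thm:real}
For every transition graph and every $\varphi$, the stochastic matrices with that graph for which $Y$ is regular form an $F_{\sigma\delta}$ set. Moreover, there are a function $\varphi:S\to\{0,1\}$ and irreducible, aperiodic stochastic matrices $P_\theta$, $0\le\theta\le1$, with a common transition graph and with entries in $\mathbb Q[\theta]$, such that
\[
\{\theta\in[0,1]:\ \text{the process determined by $P_\theta$ and $\varphi$ is regular}\}
\]
is a complete $F_{\sigma\delta}$ set. In particular it is not a $G_{\delta\sigma}$ set.
\end{theorem}

\begin{rem}
Every process that we construct is non-null. The theorems therefore remain true if, as is often done, non-nullness is included in the definition of a $g$-measure. Some authors condition on the future instead of the past; time reversal of the chain translates one convention into the other.
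\end{rem}

\subsection{What the theorems exclude.}
By Theorem \ref{thm:main}, regularity cannot be decided by an algorithm, even one which may consult the halting problem. Neither regularity nor its failure can always be verified from a finite certificate.

More generally, regularity is not equivalent to any $\Sigma^0_3$ property. This rules out every finite Boolean combination of conditions of the following kinds, applied to rational data computed from $P$ and $\varphi$:
\begin{itemize}
\item some periodic word, or every periodic word, passes a decidable test;
\item a joint spectral radius is less than $1$, or at most $1$;
\item a finitely generated semigroup of matrices is bounded.
\end{itemize}
By Theorem \ref{thm:real}, the regular parameters cannot in general be described as a countable union of countable intersections of semialgebraic sets.

Our results concern continuity of the one-sided conditional probabilities. We make no claim about H\"older continuity or about the two-sided Gibbs property.

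\subsection{The plan of the paper.}
Section 2 fixes the notation. In section 3 we attach to a family of nonnegative matrices a process which is regular exactly when the products of the matrices grow sublinearly. In section 4 we reduce its alphabet to two symbols. The central construction is in section 5. From a nonnegative function $f$ on words, computed by a weighted automaton, we build matrices whose products grow sublinearly exactly when $f$ has no zero and tends to infinity. Theorems \ref{thm:main} and \ref{thm:real} follow in sections 6 and 7 from suitable choices of $f$. Section 8 contains two further examples.

\section{Notation and standard facts.}

For a nonnegative vector or matrix, $\|\cdot\|$ is the sum of the entries, and for a signed vector it is the $\ell_1$-norm. Thus $\|B\otimes B'\|=\|B\|\,\|B'\|$. We write $\one$ for a column of ones and $J$ for a square matrix of ones. If matrices $B_c$ are indexed by letters and $z=c_1\cdots c_m$, then $B(z)=B_{c_1}\cdots B_{c_m}$. The empty word gives the identity matrix.

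Let $M_a$, $a\in A$, be nonnegative matrices whose sum is stochastic, irreducible and aperiodic, with stationary row vector $\pi$. Consider the stationary chain which moves from $i$ to $j$ while emitting $a$ with probability $(M_a)_{ij}$. The emitted process satisfies $\nu(z)=\|\pi M(z)\|$, and we say that it is \textbf{generated} by $(M_a)$. If $\nu(z)>0$, then
\begin{equation}\label{eq:filter}
\nu(a\mid z)=\|x(z)M_a\|,\qquad\text{where}\quad x(z)=\frac{\pi M(z)}{\|\pi M(z)\|}.
\end{equation}
If no $M_a$ has a zero row, the process is non-null. If $M_a$ has rank one, then $x(zaz')$ does not depend on $z$.

Let $\Sigma$ be a finite alphabet. A function $f:\Sigma^*\to\mathbb R$ is a \textbf{rational series} if
\[
f(w)=\alpha H(w)\beta
\]
for a real row vector $\alpha$, real square matrices $H_a$, $a\in\Sigma$, and a real column vector $\beta$. These data are called a \emph{representation} of $f$. The indicator of a regular language is a rational series, and so are $|w|$ and $\lambda^{|w|}$. Rational series are closed under linear combinations, pointwise products and Cauchy products
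\[
(f*g)(w)=\sum_{uv=w}f(u)g(v).
\]
These constructions are effective and preserve rationality of the coefficients \cite{BR11}.

A set $\mathcal C\subset\mathbb N$ is in $\Pi^0_3$ if there is a decidable relation $\Theta$ such that
\begin{equation}\label{eq:pi3}
e\in\mathcal C\iff\forall i\ \exists k\ \forall l\ \ \Theta(e,i,k,l).
\end{equation}
The complements of such sets form the class $\Sigma^0_3$. A problem in $\Pi^0_3$ is \emph{complete} if every $\Pi^0_3$ set is reduced to it by a computable map. Complete sets exist and are not in $\Sigma^0_3$ \cite{Soa87}.

In the same way, an $F_{\sigma\delta}$ set is \emph{complete} if every $F_{\sigma\delta}$ subset of $\mathbb N^{\mathbb N}$ is its preimage under a continuous map. Such a set is not $G_{\delta\sigma}$. We shall use the fact that
\begin{equation}\label{eq:c3}
\{(n_k)\in\mathbb N^{\mathbb N}:n_k\to\infty\}
\end{equation}
is a complete $F_{\sigma\delta}$ set \cite[Section 23.A]{Kec95}.

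\section{Regularity and the growth of matrix products.}

Let $\Gamma$ be a finite alphabet, and let $B_c$, $c\in\Gamma$, be nonnegative $d\times d$ matrices without zero rows. Put
\begin{equation}\label{eq:G}
G_m=\max_{|z|\le m}\|B(z)\|,\qquad s_n=\sup_{m\ge n}\frac{G_m+1}{G_m+m+2}.
\end{equation}
Clearly $s_n\to0$ if and only if $G_m=o(m)$.

We shall let the matrices $B_c$ compete with a Jordan block, whose powers grow linearly. First we adjoin to $\Gamma$ a letter $\iota$ with $B_\iota=I$. This does not change $G_m$, and the maximum in \eqref{eq:G} is now attained by a word of length exactly $m$. Let $N=d+2$ and
\[
\widetilde B_c=B_c\oplus\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad c\in\Gamma .
\]
Choose a rational $\gamma>0$ so small that all entries of
\[
F=\frac1NJ-\gamma\sum_{c\in\Gamma}\widetilde B_c
\]
lie in $[\frac3{4N},\frac1N]$. Let $F_1,\dots,F_N$ be the rows of $F$, and let $\overline F$ be their average. Define columns $u_i$ and rows $v_i$ by
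\[
(u_i)_j=\tfrac12\delta_{ij}+\tfrac1{2N},\qquad v_i=2F_i-\overline F,\qquad 1\le i\le N.
\]
The entries of $v_i$ lie in $[\frac1{2N},\frac5{4N}]$. The average of the $v_i$ is $\overline F$, so the $j$-th row of $\sum_iu_iv_i$ is $\frac12v_j+\frac12\overline F=F_j$.

Finally, let $A=\Gamma\cup\{r_1,\dots,r_N\}$, where the $r_i$ are new letters, and set
\[
M_c=\gamma\widetilde B_c\quad(c\in\Gamma),\qquad M_{r_i}=u_iv_i .
\]
Then
\begin{equation}\label{eq:sum}
\sum_{a\in A}M_a=\frac1NJ .
\end{equation}
No $M_a$ has a zero row, and each $M_{r_i}$ is a positive matrix of rank one.

\begin{proposition}\label{prop:growth}
The process $Y$ generated by $(M_a)$ is non-null and satisfies
\[
\tfrac1{10}\,s_n\le\var_n(Y)\le10\,s_n,\qquad n\ge1.
\]
In particular, $Y$ is regular if and only if $G_m=o(m)$.
\end{proposition}

\begin{proof}
The process is non-null because there are no zero rows. By \eqref{eq:sum}, the vector $\pi$ is uniform.

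Let $v$ be one of $\pi,v_1,\dots,v_N$, let $z\in\Gamma^m$, and let $x$ be the probability vector proportional to $v\widetilde B(z)$. The last column of $\widetilde B(z)$ has sum $m+1$, and the other columns together have sum $\|B(z)\|+1$. Any two entries of $v$ have ratio at most $5/2$. Therefore
\begin{equation}\label{eq:share}
\frac25\cdot\frac{\|B(z)\|+1}{\|B(z)\|+m+2}\ \le\ 1-x_N\ \le\ \frac52\cdot\frac{\|B(z)\|+1}{\|B(z)\|+m+2}.
\end{equation}

For the upper bound, consider two words $y,y'$ with the same last $n$ letters. If one of these letters is an $r_i$, then $x(y)=x(y')$. Otherwise the longest suffix of $y$ in $\Gamma^*$ has length at least $n$, and \eqref{eq:share} gives $1-x(y)_N\le\frac52s_n$. So $x(y)$ is within $\ell_1$-distance $5s_n$ of the last unit vector, and the same holds for $x(y')$. The row sums of each $M_a$ are at most $1$, so \eqref{eq:filter} gives $\var_n(Y)\le10s_n$.

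For the lower bound, observe that
\[
\nu(r_N\mid y)=\|v_N\|\Big(\tfrac12\,x(y)_N+\tfrac1{2N}\Big),\qquad\|v_N\|\ge\tfrac12 .
\]
Let $m\ge n$, and choose $z\in\Gamma^m$ with $\|B(z)\|=G_m$. The words $z$ and $\iota^kz$ have the same last $n$ letters. Since $B(\iota^kz)=B(z)$, it follows from \eqref{eq:share} that $x(\iota^kz)_N\to1$ as $k\to\infty$. Hence
\[
\var_n(Y)\ge\frac14\big(1-x(z)_N\big)\ge\frac1{10}\cdot\frac{G_m+1}{G_m+m+2}.
\]
It remains to take the supremum over $m\ge n$.
\end{proof}

\begin{rem}\label{rem:block}
If the $B_c$ are rational, then $Y$ has the form required in Theorem \ref{thm:main}(b). Indeed, by \eqref{eq:sum} the numbers $N(M_a)_{ij}$, $a\in A$, form a probability vector for each pair $i,j$. Let $k_0$ be a common denominator of all these numbers. On $\{1,\dots,N\}\times\{1,\dots,k_0\}$ define $\psi((i,l'),(j,l))$ so that it does not depend on $l'$ and equals $a$ for exactly $k_0N(M_a)_{ij}$ values of $l$. For independent uniform $\xi_t$, the process $\psi(\xi_{t-1},\xi_t)$ has the same law as $Y$.
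\end{rem}

\section{Reduction to two symbols.}

Let $Y$ be generated by matrices $M_0,\dots,M_L$ on a state space $S_0$, where $L\ge2$. Assume that none of them has a zero row, and that $M_L$ is positive and has rank one. After relabelling its letters, the process of section 3 is of this kind.

We define a Markov chain on $S=S_0\times\{0,\dots,L\}$ by the following transitions:
\begin{itemize}
\item from $(i,0)$ it moves to $(j,c)$ with probability $(M_c)_{ij}$;
\item from $(i,c)$, $0<c<L$, it moves to $(i,c-1)$;
\item from $(i,L)$ it moves to $(i,L)$ or to $(i,L-1)$, each with probability $1/2$.
\end{itemize}
The chain is irreducible because $M_L$ is positive, and it is aperiodic because it has loops. Put $\varphi(i,0)=1$, and $\varphi(i,c)=0$ for $c>0$. Let $Y'$ be the resulting stationary binary process, and let $\nu'$ be its law.

\begin{lemma}\label{lem:binary}
The process $Y'$ is non-null, and there is a constant $C$ such that
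\[
\var_n(Y)\le L\,\var_n(Y'),\qquad \var_{L(n+1)}(Y')\le C\var_n(Y),\qquad n\ge1 .
\]
In particular, $Y'$ is regular if and only if $Y$ is.
\end{lemma}

\begin{proof}
The process $Y'$ writes a letter $c<L$ as $0^c1$. It writes the letter $L$ as $0^{L+s}1$, where $s\ge0$ has probability $2^{-s-1}$, independently of everything else. So every binary word $y$ which begins with $1$ decomposes uniquely into this first symbol, a coding of some word $z$ over $\{0,\dots,L\}$, and a final run $0^j$ with $j\ge0$.

The chain observed at its visits to $S_0\times\{0\}$ has transition matrix $\sum_cM_c$. Hence the stationary distribution, conditioned on this set, is $\pi$. It follows that
\begin{equation}\label{eq:hazard}
\nu'(1\mid y)=h_j(z):=\frac{\nu(j\mid z)}{\sum_{c\ge j}\nu(c\mid z)}\quad\text{if }j<L,
\qquad\nu'(1\mid y)=\frac12\quad\text{if }j\ge L .
\end{equation}
For an arbitrary binary word $y$, the number $\nu'(1\mid y)$ is an average of the numbers $\nu'(1\mid10^sy)$, $s\ge0$. In upper estimates we may therefore restrict attention to words beginning with $1$.

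Let $\delta>0$ be the smallest row sum of the $M_c$. Then $\delta\le h_j(z)\le1-\delta$, so $Y'$ is non-null.

Suppose that $y$ and $y'$ begin with $1$ and have a common suffix of length $L(n+1)$. There are three cases.
\begin{itemize}
\item The suffix ends with $0^L$. Then both conditional probabilities equal $1/2$.
\item The suffix contains $0^L$ but does not end with it. Then the decoded words have a common suffix beginning with the letter $L$, and the final runs agree. Since $M_L$ has rank one, the conditional probabilities are equal.
\item The suffix does not contain $0^L$. Then it contains at least $n+1$ ones. So the decoded words have the same last $n$ letters, and the final runs agree. By \eqref{eq:hazard}, the conditional probabilities differ by at most $(L+2)\var_n(Y)/\delta$.
\end{itemize}
This proves the second inequality.

For the first, let $z$ and $z'$ have the same last $n$ letters, and code the letter $L$ always as $0^L1$. By \eqref{eq:hazard} we get $|h_j(z)-h_j(z')|\le\var_n(Y')$ for all $j<L$. Now
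\[
\nu(c\mid z)=h_c(z)\prod_{j<c}(1-h_j(z))\quad(c<L),\qquad \nu(L\mid z)=\prod_{j<L}(1-h_j(z)).
\]
Each product has at most $L$ factors, all in $[0,1]$. Thus $\var_n(Y)\le L\var_n(Y')$.
\end{proof}

\section{Matrices of critical growth.}

Let $f:\Sigma^*\to[0,\infty)$ be a rational series. Its representation may have entries of both signs. Let $\Gamma=\Sigma\cup\{\#\}$, where $\#$ is a new letter. A word over $\Gamma$ which contains $\#$ can be written
\[
z=w_0\,\#\,w_1\,\#\cdots\#\,w_k\,\#\,w_{k+1},\qquad k\ge0,\quad w_i\in\Sigma^*.
\]
We call $w_1,\dots,w_k$ the \textbf{inner blocks} of $z$. A word without $\#$ has no inner blocks.

The idea is to let each inner block $w$ cause a small multiplicative loss $q(w)$ and a small additive gain $b(w)$. The block can be repeated about $1/q(w)$ times before the loss is felt. We choose $q$ and $b$ so that, at that moment, the square of the total gain divided by the total length is of order $1/f(w)$.

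We first construct the losses. Put $\ell(w)=|w|+1$, and take a representation
\[
\ell(w)f(w)=\alpha H(w)\beta
\]
of some dimension $D$. Choose a rational $\rho\in(0,1/2]$ so small that, with $\epsilon=\rho^2/2$, all entries of $\epsilon\alpha$, $\epsilon\beta$ and $\epsilon H_a$ have modulus at most $1/(4D)$. Define
\[
\sigma=\frac1{2D}\one^{\mathsf T}+\epsilon(\alpha,-\alpha),\qquad
\eta=\one-\epsilon\begin{pmatrix}\beta\\-\beta\end{pmatrix},
\]
\[
V_a=\frac1{2D}J+\epsilon\begin{pmatrix}H_a&-H_a\\-H_a&H_a\end{pmatrix}\quad(a\in\Sigma),\qquad V_\#=\eta\sigma .
\]
For $a\in\Sigma$ the matrix $V_a$ is positive and doubly stochastic. The vector $\sigma$ is a positive probability vector. The entries of $\eta$ lie in $[3/4,5/4]$ and have sum $2D$.

The gains are produced by
\[
T_a=\begin{pmatrix}1&0&0&0\\0&\rho&\rho&0\\0&0&\rho&0\\0&0&0&1\end{pmatrix}\quad(a\in\Sigma),\qquad
T_\#=\begin{pmatrix}1&1&0&0\\0&0&0&1\\0&0&0&1\\0&0&0&1\end{pmatrix}.
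\]
For $w\in\Sigma^*$ we set
\[
q(w)=2\epsilon^2\rho^{2|w|}\ell(w)f(w),\qquad b(w)=\ell(w)\rho^{|w|}.
\]
Then $0<b(w)\le1$, and
\begin{equation}\label{eq:balance}
q(w)\,\ell(w)=2\epsilon^2\,b(w)^2f(w).
\end{equation}

\begin{lemma}\label{lem:norms}
We have $0\le q(w)\le1/4$ for all $w$. If $z$ has inner blocks $w_1,\dots,w_k$, then
\[
\|V(z)\|=2D\prod_{i=1}^k(1-q(w_i)),\qquad
1+\sum_{i=1}^kb(w_i)\le\|T(z)\|\le5+\sum_{i=1}^kb(w_i).
\]
\end{lemma}

\begin{proof}
For $w\in\Sigma^*$, induction on $|w|$ gives
\[
\sigma V(w)=\frac1{2D}\one^{\mathsf T}+\epsilon\rho^{2|w|}\big(\alpha H(w),-\alpha H(w)\big).
\]
Hence $\sigma V(w)\eta=1-q(w)$. The left side is an average of the entries of $\eta$, so $q(w)\le1/4$. Also $q(w)\ge0$, since $f\ge0$.

If $z$ contains $\#$, then
\[
\|V(z)\|=\big(\one^{\mathsf T}V(w_0)\eta\big)\prod_{i=1}^k\big(\sigma V(w_i)\eta\big)\ \big(\sigma V(w_{k+1})\one\big).
\]
The first factor equals $2D$ and the last equals $1$. If $z$ does not contain $\#$, then $V(z)$ is stochastic and $\|V(z)\|=2D$.

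Next consider the first row of $T(z)$. Its first entry is $1$. Each letter $\#$ puts a unit of mass in state $2$. While a word $w\in\Sigma^*$ is read, this unit becomes a total mass $b(w)$ in states $2$ and $3$, which the next $\#$ transfers to state $4$. So the fourth entry is $\sum_{i=1}^kb(w_i)$, and the two middle entries have sum at most $1$. Each of the other three rows has sum at most $1$.
\end{proof}

We shall use two families of matrices indexed by $c\in\Gamma$:
\[
B^{(1)}_c=V_c\otimes T_c,\qquad B^{(2)}_c=V_c\otimes T_c\otimes T_c .
\]
They have no zero rows. Let $G^{(1)}_m$ and $G^{(2)}_m$ be defined from them as in \eqref{eq:G}. We say that $f$ is \textbf{proper} if $\{w:f(w)\le K\}$ is finite for every $K$.

\begin{proposition}\label{prop:critical}
\textup{(i)} $G^{(1)}_m=o(m)$ if and only if $f$ has no zero.

\textup{(ii)} $G^{(2)}_m=o(m)$ if and only if $f$ has no zero and is proper.

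\textup{(iii)} If $f(w)>0$, then $G^{(2)}_m\ge m/f(w)$ for some $m>|w|$.
\end{proposition}

\begin{proof}
We begin with the lower bounds. Fix $w$, and write $q,b,\ell$ for $q(w),b(w),\ell(w)$. The word $z=\#(w\#)^k$ has length $m=k\ell+1$, and Lemma \ref{lem:norms} gives
\begin{equation}\label{eq:lower}
\|B^{(r)}(z)\|\ge2(1-q)^k(kb)^r,\qquad r=1,2 .
\end{equation}
If $f(w)=0$, then $q=0$. Letting $k\to\infty$, we see that neither growth sequence is $o(m)$.

If $f(w)>0$, take $k=\lceil1/q\rceil$. Then $kq\le5/4$, so $(1-q)^k\ge e^{-2kq}\ge1/13$. Using \eqref{eq:lower}, the inequality $m\le2k\ell$, the identity \eqref{eq:balance} and $\epsilon\le1/8$, we obtain
\[
\frac{G^{(2)}_m}{m}\ge\frac{kb^2}{13\,\ell}\ge\frac{b^2}{13\,q\ell}=\frac1{26\,\epsilon^2f(w)}\ge\frac1{f(w)} .
\]
This is (iii). If $f$ has no zero but is not proper, then it is bounded on a set of arbitrarily long words, and (iii) shows that $G^{(2)}_m$ is not $o(m)$. The conditions in (i) and (ii) are thus necessary.

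Now suppose that $f$ has no zero, so that $q(w)>0$ for all $w$. Let $z$ have length at most $m$ and inner blocks $w_1,\dots,w_k$. Put
\[
Q=\sum_iq(w_i),\qquad Z=\sum_ib(w_i).
\]
Then $\sum_i\ell(w_i)\le m$, and by Lemma \ref{lem:norms}
\begin{equation}\label{eq:upper}
\|B^{(r)}(z)\|\le2D\,e^{-Q}(5+Z)^r .
\end{equation}
Below we use that $Qe^{-Q}\le1$ and $Q^2e^{-Q}\le1$.

To prove sufficiency in (i), fix $K$. There is a constant $C_K$ such that $b(w)\le C_Kq(w)$ for the finitely many words with $|w|\le K$. For the other words $b(w)\le\rho^K\ell(w)$. Hence $Z\le C_KQ+\rho^Km$, and \eqref{eq:upper} gives
\[
G^{(1)}_m\le2D\,(5+C_K+\rho^Km).
\]
Since $K$ is arbitrary, $G^{(1)}_m=o(m)$.

To prove sufficiency in (ii), assume also that $f$ is proper, and fix $K$. There is a constant $C_K$ such that $b(w)\le C_Kq(w)$ for the finitely many words with $f(w)\le K$. For the other words, \eqref{eq:balance} gives $b(w)^2\le q(w)\ell(w)/(2\epsilon^2K)$. By the Cauchy--Schwarz inequality,
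\[
Z\le C_KQ+\Big(\frac{Qm}{2\epsilon^2K}\Big)^{1/2}.
\]
Inserting this in \eqref{eq:upper}, we find
\[
G^{(2)}_m\le6D\Big(25+C_K^2+\frac m{2\epsilon^2K}\Big).
\]
Since $K$ is arbitrary, $G^{(2)}_m=o(m)$.
\end{proof}

For $r=1,2$, let $Y^{(r)}[f]$ be the binary process obtained by applying the constructions of sections 3 and 4 to the family $B^{(r)}$. It is a non-null function of an irreducible, aperiodic Markov chain.

\begin{corollary}\label{cor:all}
\textup{(i)} $Y^{(1)}[f]$ is regular if and only if $f$ has no zero.

\textup{(ii)} $Y^{(2)}[f]$ is regular if and only if $f$ has no zero and is proper.

\textup{(iii)} If $f\ge1$, there is a constant $c>0$ such that every nonempty word $w$ satisfies
\[
\var_{|w|}\big(Y^{(2)}[f]\big)\ge\frac c{1+f(w)} .
\]
\end{corollary}

\begin{proof}
Parts (i) and (ii) follow from Proposition \ref{prop:growth}, Lemma \ref{lem:binary} and Proposition \ref{prop:critical}. For (iii), take $m$ as in Proposition \ref{prop:critical}(iii). Then $G^{(2)}_m+1\ge(m+1)/f(w)$, so $s_{|w|}\ge1/(1+f(w))$. The assertion follows with $c=1/(10L)$.
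\end{proof}

\begin{rem}\label{rem:uniform}
All matrices $V_c$ are positive. Consequently the state space, the transition graph and the function $\varphi$ of $Y^{(r)}[f]$ depend only on $\Sigma$, $D$ and $r$. Once $\rho$ and $\gamma$ are fixed, the transition probabilities are polynomials with rational coefficients in the entries of $\alpha$, $\beta$ and the $H_a$. The numbers $\rho$ and $\gamma$ can be computed from an upper bound on the moduli of these entries. In particular, one choice serves for a whole bounded family of representations.
\end{rem}

\section{The proof of Theorem \ref{thm:main}.}

By \eqref{eq:three}, both problems belong to $\Pi^0_3$. Let $\mathcal C$ be a $\Pi^0_3$-complete set, written as in \eqref{eq:pi3}. We shall construct rational series $f_e\ge1$ such that $f_e$ is proper exactly when $e\in\mathcal C$.

\medskip\noindent\textbf{Step 1.} Let $\mathcal W$ be the set of triples $(e,i,j)$ such that for every $k\le j$ there is an $l$ for which $\Theta(e,i,k,l)$ fails. This set is recursively enumerable. Fix $e$ and $i$. If some $k$ satisfies $\Theta(e,i,k,l)$ for all $l$, then $(e,i,j)\in\mathcal W$ only for $j<k$. If no $k$ does, then $(e,i,j)\in\mathcal W$ for all $j$. Hence
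\begin{equation}\label{eq:fin}
e\in\mathcal C\iff\text{for every $i$ the set }\{j:(e,i,j)\in\mathcal W\}\text{ is finite}.
\end{equation}

There is a deterministic counter machine which, started with $e,i,j$ in its first three counters and zero in the others, halts exactly when $(e,i,j)\in\mathcal W$ \cite{Min67}. Let it have $h$ counters. In each step, the next control state and the changes $\delta_1,\dots,\delta_h\in\{-1,0,1\}$ of the counters are determined by the present control state and by which counters are zero.

We write the configuration with control state $s$ and counter values $n_1,\dots,n_h$ as the \emph{configuration word}
\[
s\,a_1^{n_1}\cdots a_h^{n_h}\,\$ .
\]
The alphabet $\Sigma$ consists of the control states and the letters $a_1,\dots,a_h,\$$. The \emph{record} of a halting computation is the concatenation of its configuration words. Each triple in $\mathcal W$ has exactly one record.

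\medskip\noindent\textbf{Step 2.} We next recognize records as the zeros of a rational series. For any word $w$, let $n_t(w)$ be the number of letters $a_t$ in $w$ which are not preceded anywhere by a letter $\$$. This is a rational series. Indeed, it is the Cauchy product of the indicator of the language $(\Sigma\setminus\{\$\})^*a_t$ with the constant series $1$.

Let $\mathcal R$ be the set of nonempty concatenations of configuration words with the following properties:
\begin{itemize}
\item the first has the initial control state, and all its counters after the third are zero;
\item the last, and no other, has the halting state;
\item each control state after the first is the one prescribed by the preceding configuration.
\end{itemize}
A finite automaton can check these properties, so $\mathcal R$ is a regular language.

It remains to check the counter values. If $x$ and $y$ are configuration words and $x$ is not halting, put
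\[
E_0(xy)=\sum_{t=1}^h\big(n_t(y)-n_t(x)-\delta_t(x)\big)^2,
\]
and let $E_0$ vanish on all other words. Here $\delta_t(x)$ is a linear combination of indicators of regular languages, and the factorization $xy$ is unique. On expanding the squares we see that $E_0$ is a finite sum of Cauchy products of rational series supported on configuration words. Therefore
\[
E=1*E_0*1
\]
is a rational series. Its value at $w$ is the sum of $E_0$ over all occurrences of factors of $w$, and this is a nonnegative integer. A word $w\in\mathcal R$ is a record if and only if $E(w)=0$.

\medskip\noindent\textbf{Step 3.} Define
\begin{equation}\label{eq:fe}
f_e(w)=1+n_2(w)+\ell(w)\Big(1_{\Sigma^*\setminus\mathcal R}(w)+E(w)+(n_1(w)-e)^2\Big).
\end{equation}
The large bracket is a nonnegative integer. It vanishes exactly when $w$ is the record of a triple $(e,i,j)\in\mathcal W$, and then $f_e(w)=1+i$. For every other word, $f_e(w)>|w|$.

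Thus, apart from finitely many words, the set $\{w:f_e(w)\le K\}$ consists of the records of the triples $(e,i,j)\in\mathcal W$ with $i\le K-1$. By \eqref{eq:fin}, $f_e$ is proper if and only if $e\in\mathcal C$. Since $f_e\ge1$, Corollary \ref{cor:all}(ii) gives
\[
Y^{(2)}[f_e]\text{ is regular}\iff e\in\mathcal C .
\]

Finally, $\ell f_e=g_0+eg_1+e^2g_2$, where $g_0,g_1,g_2$ are fixed series having representations with rational entries. Taking the direct sum of these, we obtain a representation of $\ell f_e$ which is computable from $e$ and whose dimension does not depend on $e$. By Remark \ref{rem:uniform}, the transition matrix of $Y^{(2)}[f_e]$ is rational and computable from $e$, while its graph and the function $\varphi$ are fixed. This proves (a).

For (b) we omit the reduction to two symbols, and apply Propositions \ref{prop:growth} and \ref{prop:critical} together with Remark \ref{rem:block}. \qed

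\section{Real transition probabilities.}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Consider the stochastic matrices with a given transition graph. On this set each $\nu(w)$ is continuous, and it is either identically zero or everywhere positive. So $\var_n$ is lower semicontinuous, and
\[
\bigcap_k\bigcup_n\{P:\var_n\le1/k\}
\]
is an $F_{\sigma\delta}$ set. This proves the first assertion.

For the second, let $\Sigma=\{0,1\}$, and let $[w]$ be the integer with binary digits $w$. The recursion $[wa]=2[w]+a$ shows that $[w]$ is a rational series. Put
\[
f_\theta(w)=\Big(2^{|w|}\big(2^{|w|}\theta-[w]\big)\Big)^2,\qquad0\le\theta\le1 .
\]
The series $\ell f_\theta$ has a representation with entries in $\mathbb Q[\theta]$. By Remark \ref{rem:uniform}, the processes $Y^{(2)}[f_\theta]$ come from a family $P_\theta$ of the required form. It suffices to reduce the set \eqref{eq:c3} continuously to the set of regular parameters.

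Given $(n_k)_{k\ge1}$, define
\[
m_k=\min(n_k,k),\qquad p_1=4,\qquad p_{k+1}=2p_k-m_k,\qquad\theta=\sum_{k\ge1}2^{-p_k}.
\]
By induction, $p_k\ge k+3$ and $p_{k+1}\ge p_k+3$. The number $\theta$ depends continuously on $(n_k)$. It is not a dyadic rational, so $f_\theta$ has no zero.

Let $p_k\le t<p_{k+1}$. The fractional part of $2^t\theta$ lies between $2^{t-p_{k+1}}$ and $\frac87\,2^{t-p_{k+1}}$, and the latter number is at most $\frac47$. So the distance from $2^t\theta$ to the nearest integer is at least $2^{t-p_{k+1}-1}$. Consequently every word $w$ of length $t$ satisfies
\[
\sqrt{f_\theta(w)}\ge2^{2t-p_{k+1}-1}\ge2^{m_k-1}.
\]
On the other hand, the word $w$ formed by the first $p_k$ binary digits of $\theta$ satisfies
\[
\sqrt{f_\theta(w)}\le\tfrac87\,2^{2p_k-p_{k+1}}\le2^{m_k+1}.
\]
Hence $f_\theta$ is proper if and only if $m_k\to\infty$, that is, if and only if $n_k\to\infty$. Corollary \ref{cor:all}(ii) completes the proof.
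\end{proof}

\section{Two further examples.}

The conditions in \cite{Har55}, \cite{CU03} and \cite{Yoo10} give exponentially decreasing variations. The next result shows that regularity by itself gives no effective rate.

\begin{proposition}
There is a non-null, regular, binary function $Y$ of a finite Markov chain with rational transition probabilities such that no computable function $n(k)$ satisfies $\var_{n(k)}(Y)<1/k$ for all $k\ge1$.
\end{proposition}

\begin{proof}
Let $\mathcal K\subset\mathbb N$ be recursively enumerable but not decidable. Repeat the construction of section 6 with $\mathcal W=\{0\}\times\mathcal K\times\{0\}$, and let $f_0$ be given by \eqref{eq:fe}. For each $i$ there is at most one record, so $f_0$ is proper. Hence $Y=Y^{(2)}[f_0]$ is regular.

If $i\in\mathcal K$ and $w$ is the record of $(0,i,0)$, then Corollary \ref{cor:all}(iii) gives $\var_{|w|}(Y)\ge c/(i+2)$, with $c$ rational. If $n(k)$ were as in the statement, it would follow that
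\[
|w|<n\big(\lceil(i+2)/c\rceil\big).
\]
We could then decide whether $i\in\mathcal K$ by inspecting finitely many words, a contradiction.
\end{proof}

In Example \ref{ex:signs} regularity is decided by one algebraic equation in the parameter. In our last example it requires that the parameter satisfy no such equation.

\begin{proposition}
There are a function $\varphi:S\to\{0,1\}$ and irreducible, aperiodic stochastic matrices $P_\theta$, $0\le\theta\le1$, with a common transition graph and with entries in $\mathbb Q[\theta]$, such that $Y$ is regular if and only if $\theta$ is transcendental.
\end{proposition}

\begin{proof}
Start with the triple $(p,y,m)=(1,1,0)$, and let four letters act on it by sending $(p,y,m)$ to
\[
(p+y,\,y,\,m),\qquad(p,\,y,\,m+1),\qquad(p,\,y,\,m-1),\qquad(\theta p+m,\,\theta y,\,m),
\]
respectively. Let $p_w(\theta)$ be the first coordinate after the word $w$ has been read. The four maps are affine, so $w\mapsto p_w(\theta)$ is a rational series having a representation with entries in $\mathbb Z[\theta]$.

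By induction on $|w|$, the polynomial $p_w$ has integer coefficients and a positive leading coefficient, and $y=\theta^{\deg p_w}$. Every such polynomial occurs. Indeed, the first letter produces its leading coefficient, and the other three then carry out Horner's scheme. Thus the series $f_\theta(w)=p_w(\theta)^2$ has a zero if and only if $\theta$ is algebraic. The processes $Y^{(1)}[f_\theta]$ have the stated properties, by Corollary \ref{cor:all}(i) and Remark \ref{rem:uniform}.
\end{proof}

\end{document}
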